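\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\def\eps{\varepsilon}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Sch{{\mathcal S}}
\def\W{{\mathcal W}^\eps}
\def\O{{\mathcal O}}
\def\d{{\partial}}
\numberwithin{equation}{section}

\title[Coherent states for cubic Schr\"odinger systems]{Coherent states for systems of cubic Schr\"odinger equations: a short proof of adiabatic decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of L.~Hari: in dimensions two and three, a semi-classical wave packet polarized along an eigenvector of a matrix-valued potential keeps its form and its polarization under a cubic Schr\"odinger flow of critical strength. Two correction terms and one application of Gronwall's lemma in $H^2$ replace the Strichartz estimates for matrix-valued operators. The potential need not have a limit, nor be diagonal, at infinity.
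\end{abstract}
\maketitle

\section{Introduction}

Let $d\in\{2,3\}$ and $\Lambda\geq0$. This note describes, as $\eps$ goes to zero, the $\C^2$-valued solution of
\begin{equation}\label{NLS}
i\eps\d_t\psi^\eps-P(\eps)\psi^\eps=\eps^{1+d/2}F(\psi^\eps)\quad;\quad\psi^\eps_{\mid t=0}=\psi^\eps_0 .
\end{equation}
Here $F(z)=\Lambda|z|^2z$, for $z$ in $\C^2$ or in $\C$, and
$$P(\eps)=-\frac{\eps^2}{2}\Delta+V(x),\qquad
V=\rho_0\,\mathrm{Id}+\begin{pmatrix}\rho&\omega\\ \omega&-\rho\end{pmatrix}.$$
The eigenvalues of $V$ are $\lambda_\pm=\rho_0\pm\sqrt{\rho^2+\omega^2}$. Given $a\in\Sch(\R^d)$, a point $(x_0^+,\xi_0^+)\in\R^{2d}$ and a smooth real unit eigenvector $\chi_+(x)$ for $\lambda_+(x)$, we start from the wave packet
\begin{equation}\label{data}
\psi_0^\eps(x)=\eps^{-d/4}a\Big(\frac{x-x_0^+}{\sqrt\eps}\Big)e^{i\xi_0^+\cdot(x-x_0^+)/\eps}\chi_+(x).
\end{equation}

Carles and Fermanian Kammerer treated scalar potentials in \cite{CF1} and one-dimensional systems in \cite{CF2}. For $d=2,3$, Hari \cite{Hari} proved that $\psi^\eps$ remains a wave packet polarized along $\chi_+$. Her proof, the only one we know, rests on the Strichartz estimates for $P(\eps)$ of \cite{FR}, which come from semi-classical resolvent estimates. For this reason $V$ is assumed there to be long range, and diagonal outside a compact set. Our purpose is to prove the same theorem with no dispersive property of $P(\eps)$.

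Write $C_b^\infty$ for the smooth functions on $\R^d$ which are bounded together with all their derivatives. We keep only the following part of \cite[Assumption~1.1]{Hari}.

\begin{assumption}\label{hyp}
$(i)$ The functions $\rho_0,\rho,\omega$ are real-valued and belong to $C_b^\infty$.\\
$(ii)$ There is $\delta_0>0$ such that $\rho^2+\omega^2\geq\delta_0$ on $\R^d$.
\end{assumption}

Since $\R^d$ is simply connected, $\rho+i\omega=\sqrt{\rho^2+\omega^2}\,e^{i\vartheta}$ for a smooth real function $\vartheta$, and $\nabla\vartheta=(\rho\nabla\omega-\omega\nabla\rho)/(\rho^2+\omega^2)\in C_b^\infty$. Up to sign, the real unit eigenvectors are
$$\chi_+=\big(\cos\tfrac\vartheta2,\sin\tfrac\vartheta2\big),\qquad\chi_-=\big(-\sin\tfrac\vartheta2,\cos\tfrac\vartheta2\big).$$
Thus $\lambda_\pm$ and $\chi_\pm$ are in $C_b^\infty$, and $\d_j\chi_+$ is a multiple of $\chi_-$. It follows that
\begin{equation}\label{b}
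b_j:=\frac{\d_j\chi_+}{\lambda_--\lambda_+}\in C_b^\infty\qquad\text{and}\qquad(V-\lambda_+)b_j=\d_j\chi_+ .
\end{equation}

\begin{remark}
The choice of a real $\chi_+$, up to a harmless constant phase, is implicit in \cite{Hari}, where $\d_j\chi_+$ is treated as a multiple of $\chi_-$. The theorem is false without it. Indeed, if $\Lambda=0$, $V=\mathrm{diag}(1,-1)$ and $\chi_+=e^{i\gamma(x)}(1,0)$, then to leading order the solution carries the factor $e^{i\gamma(x_0^+)}$, whereas the ansatz below carries $e^{i\gamma(x^+(t))}$.
\end{remark}

\begin{notation}
We fix $T>0$. The symbol $\lesssim$ stands for an inequality up to a constant independent of $\eps\in\,]0,1]$ and of $t\in[0,T]$. We set
$$\|f\|_{H^p_\eps}^2=\sum_{|\alpha|\leq p}\|\eps^{|\alpha|}\d_x^\alpha f\|_{L^2}^2 .$$
\end{notation}

\subsection{Classical trajectories}
As $\nabla\lambda_+\in C_b^\infty$, the system
\begin{equation}\label{traj}
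\dot x^+=\xi^+,\qquad\dot\xi^+=-\nabla\lambda_+(x^+),\qquad(x^+,\xi^+)(0)=(x_0^+,\xi_0^+)
\end{equation}
has a smooth global solution. Along it we define
$$S^+(t)=\int_0^t\Big(\frac12|\xi^+(s)|^2-\lambda_+(x^+(s))\Big)ds,\qquad Q^+(t)=\mathrm{Hess}\,\lambda_+(x^+(t)).$$

\subsection{The ansatz}
To a scalar or vector-valued function $f(t,y)$ we attach the wave packet
$$\W f(t,x)=\eps^{-d/4}f\Big(t,\frac{x-x^+(t)}{\sqrt\eps}\Big)e^{i(S^+(t)+\xi^+(t)\cdot(x-x^+(t)))/\eps}.$$
The ansatz is $\varphi^\eps\chi_+$, where $\varphi^\eps=\W u$ and the profile $u$ solves
\begin{equation}\label{profile}
K_0u=F(u)\quad;\quad u_{\mid t=0}=a,\qquad\text{with }K_0=i\d_t+\frac12\Delta-\frac12\langle Q^+(t)y,y\rangle .
\end{equation}
This scalar equation does not involve $\eps$, and its global solvability is a theorem of Carles \cite{Ca}. We recall that theorem in Section~\ref{sec:profiles} and deduce from it the usual persistence of regularity:

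\begin{proposition}\label{prop:u}
The profile $u$ belongs to $C^1([0,T];\Sch(\R^d))$.
\end{proposition}

The following statement contains the main result of \cite{Hari} (Theorem~1.7 there).

\begin{theorem}\label{main}
Let $T>0$ and $a\in\Sch(\R^d)$, and let $V$ satisfy Assumption~\ref{hyp}. There exist $\eps_0,C>0$ such that, for $\eps\in\,]0,\eps_0]$, the problem \eqref{NLS}--\eqref{data} has a unique solution $\psi^\eps\in C([0,T];H^2)$, and $w^\eps=\psi^\eps-\varphi^\eps\chi_+$ satisfies
$$\sup_{t\in[0,T]}\|w^\eps(t)\|_{H^2_\eps}\leq C\sqrt\eps .$$
In particular, $\sup_{t\in[0,T]}\|w^\eps(t)\|_{H^1_\eps}\to0$ as $\eps\to0$.
\end{theorem}

\begin{remark}
In \cite{Hari} the solution is singled out by uniqueness in $C_tL^2_x\cap L^{8/d}_tL^4_x$. This class contains $C_tH^2_x$, so the two theorems concern the same function. The rate $\sqrt\eps$, in $H^1_\eps$, can already be read from Hari's proof. The further results of \cite{Hari}, on large times, on superposition and on data perturbed in $H^1_\eps$, are not treated here.
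\end{remark}

The ingredients of our proof are classical. Paying for the loss in a scaled Sobolev embedding with a more accurate approximate solution is the method of Gu\`es \cite{Gu} in geometric optics, used for Schr\"odinger equations in \cite{CMS}. The closest work is that of Carles and Sparber \cite[Section~3.2]{CS} on coherent states in periodic potentials. They introduce a second profile solving the linearized equation, prove stability for $d=1$ and well-prepared data, and point out that longer expansions would handle $d\geq2$. Our algebraic correction along $\chi_-$ is the first one in Hagedorn's Born--Oppenheimer expansions \cite{Hag80,Hag86}. What we add is the observation that, for \eqref{NLS}, these two terms are enough when $d\leq3$, and that the data need no preparation.

\section{Preliminaries}

\subsection{About the space $H^2_\eps$}
For $d\geq2$, the space $H^1$ is not contained in $L^\infty$, and this is what leads to Strichartz estimates in \cite[Section~2.1]{Hari}. We work instead in $H^2$, which is both an algebra and the domain of $P(\eps)$.

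\begin{lemma}\label{lem:H2}
$(i)$ For $f\in H^2$, we have $\|e^{-itP(\eps)/\eps}f\|_{H^2_\eps}\lesssim\|f\|_{H^2_\eps}$.\\
$(ii)$ Suppose that $\|\eps^{|\alpha|}\d_x^\alpha\Psi^\eps\|_{L^\infty}\lesssim\eps^{-d/4}$ for $|\alpha|\leq2$. Then, for $\theta\in H^2$,
$$\eps^{d/2}\|F(\Psi^\eps+\theta)-F(\Psi^\eps)\|_{H^2_\eps}\lesssim\big(1+\eps^{-d/4}\|\theta\|_{H^2_\eps}\big)^2\|\theta\|_{H^2_\eps}.$$
\end{lemma}

\begin{proof}
$(i)$ Since $V$ is bounded and symmetric, $P(\eps)$ is self-adjoint on $H^2$. By Plancherel's theorem, $\|f\|_{H^2_\eps}$ is equivalent, uniformly in $\eps$, to $\|f\|_{L^2}+\|\eps^2\Delta f\|_{L^2}$, hence to $\|f\|_{L^2}+\|P(\eps)f\|_{L^2}$. The group preserves this last quantity.

$(ii)$ We have $\|f\|_{H^2_\eps}=\eps^{d/2}\|f(\eps\,\cdot)\|_{H^2}$, and $H^2$ is an algebra for $d\leq3$. This gives the first of the inequalities
$$\|fh\|_{H^2_\eps}\lesssim\eps^{-d/2}\|f\|_{H^2_\eps}\|h\|_{H^2_\eps},\qquad
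\|\Psi^\eps h\|_{H^2_\eps}\lesssim\eps^{-d/4}\|h\|_{H^2_\eps},$$
and the Leibniz rule gives the second. Each component of $F(\Psi^\eps+\theta)-F(\Psi^\eps)$ is a linear combination of products of three components of $\Psi^\eps$, $\theta$ or their conjugates, at least one of which comes from $\theta$. Its norm is therefore $\lesssim(\eps^{-d/4}+\eps^{-d/2}\|\theta\|_{H^2_\eps})^2\|\theta\|_{H^2_\eps}$.
\end{proof}

\subsection{Strategy of the proof}
By Lemma~\ref{lem:H2}, an error much smaller than $\eps^{d/4}$ in $H^2_\eps$ obeys a linear Gronwall inequality. An accuracy of $\sqrt\eps$ falls short of this, but an accuracy of $\eps$ suffices. We reach it with two correction terms.

The first accounts for the cubic part of the Taylor expansion of $\lambda_+$,
$$c(t,y)=\sum_{|\alpha|=3}\frac{y^\alpha}{\alpha!}\,\d^\alpha\lambda_+(x^+(t)).$$
It is given by the following lemma, also proved in Section~\ref{sec:profiles}.

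\begin{lemma}\label{lem:u1}
There exists $u_1\in C^1([0,T];\Sch(\R^d))$ solving the linear equation
\begin{equation}\label{u1}
K_0u_1=\Lambda\big(2|u|^2u_1+u^2\bar u_1\big)+cu\quad;\quad u_{1\mid t=0}=0 .
\end{equation}
\end{lemma}

The second accounts for the variation of $\chi_+$. In \cite{CF2,Hari} this role is played by the solution of a Schr\"odinger equation on the other mode, which is estimated through an averaging lemma. Here we use a formula. Put
$$X=x^+(t)+\sqrt\eps\,y,\qquad D_j=i\xi_j^+(t)+\sqrt\eps\,\d_{y_j},$$
and, with $b_j$ as in \eqref{b},
\begin{equation}\label{app}
v^\eps=u+\sqrt\eps\,u_1,\qquad g^\eps=\sum_{j=1}^db_j(X)D_jv^\eps,\qquad f^\eps=\chi_+(X)v^\eps+\eps g^\eps .
\end{equation}

\begin{proposition}\label{prop:app}
The function $\Psi^\eps=\W f^\eps$ satisfies
\begin{equation}\label{eqPsi}
i\eps\d_t\Psi^\eps-P(\eps)\Psi^\eps=\eps^{1+d/2}F(\Psi^\eps)+\eps R^\eps,
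\end{equation}
with the following bounds for $t\in[0,T]$ and $|\alpha|\leq2$:
\begin{align}
\|R^\eps(t)\|_{H^2_\eps}+\|\Psi^\eps(0)-\psi_0^\eps\|_{H^2_\eps}&\lesssim\eps,\label{e1}\\
\|\Psi^\eps(t)-\varphi^\eps(t)\chi_+\|_{H^2_\eps}&\lesssim\sqrt\eps,\label{e2}\\
\|\eps^{|\alpha|}\d_x^\alpha\Psi^\eps(t)\|_{L^\infty}&\lesssim\eps^{-d/4}.\label{e3}
\end{align}
\end{proposition}

We prove this proposition in Section~\ref{sec:res} and deduce the theorem in Section~\ref{sec:end}.

\section{Proof of the main result}

\subsection{Estimate of the approximate solution}\label{sec:res}
For functions of $(t,y)$, we write $h^\eps=\O(\eps^\kappa)$ if the family $(\eps^{-\kappa}h^\eps)_{0<\eps\leq1}$ is bounded in $C([0,T];\Sch)$. The class $\O(1)$ is stable under products, conjugation, $\d_{y_j}$ and $D_j$. It is also stable under multiplication by functions whose $y$-derivatives of all orders grow at most polynomially, uniformly in $t$ and $\eps$. Examples are the functions $m(X)$ with $m\in C_b^\infty$.

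The definition of $\W$ gives
\begin{equation}\label{rules}
\eps\d_{x_j}\W h=\W(D_jh),\qquad m\,\W h=\W(m(X)h),\qquad\eps^{d/2}F(\W h)=\W F(h).
\end{equation}
As $\W$ preserves the $L^2$ norm, the first identity shows that $h^\eps=\O(\eps^\kappa)$ implies
\begin{equation}\label{size}
\|\W h^\eps\|_{H^2_\eps}\lesssim\eps^\kappa,\qquad\|\eps^{|\alpha|}\d_x^\alpha\W h^\eps\|_{L^\infty}\lesssim\eps^{\kappa-d/4}\quad(|\alpha|\leq2).
\end{equation}
Next, by \eqref{traj} and the definition of $S^+$,
\begin{align*}
i\eps\d_t\W h&=\W\Big(i\eps\d_th-i\sqrt\eps\,\xi^+\cdot\nabla h+\big(\tfrac12|\xi^+|^2+\lambda_+(x^+)+\sqrt\eps\,\nabla\lambda_+(x^+)\cdot y\big)h\Big),\\
\tfrac{\eps^2}2\Delta\W h&=\W\Big(\tfrac\eps2\Delta h+i\sqrt\eps\,\xi^+\cdot\nabla h-\tfrac12|\xi^+|^2h\Big).
\end{align*}
Adding these lines and subtracting $V\W h$, we find
\begin{equation}\label{conj}
\big(i\eps\d_t-P(\eps)\big)\W h=\W\big(\eps K_\eps h-(V-\lambda_+)(X)h\big),
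\end{equation}
where $K_\eps$ is the scalar operator
$$K_\eps=i\d_t+\frac12\Delta-\frac1\eps\Big(\lambda_+(X)-\lambda_+(x^+)-\sqrt\eps\,\nabla\lambda_+(x^+)\cdot y\Big).$$
Taylor's formula with integral remainder yields
\begin{equation}\label{taylor}
K_\eps=K_0-\sqrt\eps\,c-\eps r^\eps,\qquad|\d_y^\beta r^\eps(t,y)|\leq C_\beta(1+|y|)^4\quad\text{for all }\beta .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:app}]
By Proposition~\ref{prop:u} and Lemma~\ref{lem:u1}, $v^\eps$ and $\d_tv^\eps$ are $\O(1)$. Since $\d_tX=\xi^+$ and $\d_tD_j=i\dot\xi_j^+$ are bounded on $[0,T]$, the same holds for $g^\eps$ and $\d_tg^\eps$. By \eqref{taylor}, $K_\eps g^\eps=\O(1)$ as well. Moreover,
$$f^\eps=\O(1),\qquad f^\eps-\chi_+(X)u=\O(\sqrt\eps),\qquad\Psi^\eps(0)-\psi_0^\eps=\eps(\W g^\eps)(0).$$
So \eqref{size} gives \eqref{e2}, \eqref{e3} and the bound on the initial error in \eqref{e1}.

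It remains to compute $R^\eps$. The Leibniz rule and \eqref{b} give, respectively,
\begin{align*}
K_\eps\big(\chi_+(X)v^\eps\big)&=\chi_+(X)K_\eps v^\eps+\sum_j(\d_j\chi_+)(X)D_jv^\eps+\frac\eps2(\Delta\chi_+)(X)v^\eps,\\
(V-\lambda_+)(X)f^\eps&=\eps\sum_j(\d_j\chi_+)(X)D_jv^\eps .
\end{align*}
The two sums cancel when we take $h=f^\eps$ in \eqref{conj}. Also $F(\chi_+(X)v^\eps)=\chi_+(X)F(v^\eps)$, because $|\chi_+|=1$. In view of \eqref{rules}, equation \eqref{eqPsi} therefore holds with $R^\eps=\W h^\eps$, where
\begin{multline*}
h^\eps=\chi_+(X)\big(K_\eps v^\eps-F(v^\eps)\big)+\frac\eps2(\Delta\chi_+)(X)v^\eps+\eps K_\eps g^\eps\\
-\Big(F\big(\chi_+(X)v^\eps+\eps g^\eps\big)-F\big(\chi_+(X)v^\eps\big)\Big).
\end{multline*}
The last three terms are $\O(\eps)$, the last one because $F(z)$ is a polynomial in $z,\bar z$. In the first term we expand with \eqref{taylor}. The coefficients of $1$ and $\sqrt\eps$ vanish by \eqref{profile} and \eqref{u1}, which leaves
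$$K_\eps v^\eps-F(v^\eps)=-\eps\Big(cu_1+r^\eps v^\eps+\Lambda\big(2u|u_1|^2+\bar uu_1^2+\sqrt\eps\,|u_1|^2u_1\big)\Big)=\O(\eps).$$
Hence $h^\eps=\O(\eps)$, and \eqref{size} completes the proof of \eqref{e1}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}\label{sec:end}
Fix $\eps$. The group $e^{-itP(\eps)/\eps}$ is strongly continuous on $H^2$, and $F$ is Lipschitz on bounded subsets of this algebra. By the contraction principle, \eqref{NLS}--\eqref{data} has a unique maximal solution $\psi^\eps\in C([0,T^\eps[\,;H^2)$, whose norm is unbounded if $T^\eps<\infty$.

On $I^\eps=[0,T]\cap[0,T^\eps[$, set $\theta^\eps=\psi^\eps-\Psi^\eps$ and $n(t)=\|\theta^\eps(t)\|_{H^2_\eps}$. Subtracting \eqref{eqPsi} from \eqref{NLS}, we get
\begin{multline*}
\theta^\eps(t)=e^{-itP(\eps)/\eps}\theta^\eps(0)\\
-i\int_0^te^{-i(t-s)P(\eps)/\eps}\Big(\eps^{d/2}\big(F(\Psi^\eps+\theta^\eps)-F(\Psi^\eps)\big)-R^\eps\Big)(s)\,ds .
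\end{multline*}
Lemma~\ref{lem:H2}, \eqref{e1} and \eqref{e3} then provide $C_0$, independent of $\eps$, such that
$$n(t)\leq C_0\eps+C_0\int_0^t\big(1+\eps^{-d/4}n(s)\big)^2n(s)\,ds,\qquad t\in I^\eps .$$
Since $d<4$, we may choose $\eps_0\leq1$ with $C_0e^{4C_0T}\eps_0^{1-d/4}\leq1/2$. Let $\eps\leq\eps_0$. Then $n(0)\leq\eps^{d/4}/2$, and as long as $n\leq\eps^{d/4}$, Gronwall's lemma gives
\begin{equation}\label{final}
n(t)\leq C_0e^{4C_0T}\eps\leq\tfrac12\eps^{d/4}.
\end{equation}
By continuity, \eqref{final} holds on the whole of $I^\eps$. In particular $\psi^\eps$ is bounded in $H^2$ there, so $T^\eps>T$. Finally, $w^\eps=\theta^\eps+(\Psi^\eps-\varphi^\eps\chi_+)$, and the theorem follows from \eqref{final} and \eqref{e2}.\qed

\begin{remark}
We have shown that $\|w^\eps-\sqrt\eps\,(\W u_1)\chi_+\|_{H^2_\eps}\lesssim\eps$. So the rate $\sqrt\eps$ is exact unless $u_1$ vanishes on $[0,T]$, and the component of $\psi^\eps$ along $\chi_-$ is $O(\eps)$. The sign of $\Lambda$ serves only to make $u$ global.
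\end{remark}

\section{Sobolev norms and momenta of the profiles}\label{sec:profiles}

The arguments of this section are standard and do not involve $\eps$. Let $\Sigma^k$ be the space with norm $\sum_{|\alpha|+|\beta|\leq k}\|y^\alpha\d_y^\beta h\|_{L^2}$, so that $\Sch=\bigcap_k\Sigma^k$. This norm is equivalent to $\|h\|_{H^k}+\||y|^kh\|_{L^2}$. The usual product estimate in $H^k$ thus gives
\begin{equation}\label{tame}
\|fh\|_{\Sigma^k}\leq C_k\big(\|f\|_{L^\infty}\|h\|_{\Sigma^k}+\|h\|_{L^\infty}\|f\|_{\Sigma^k}\big),
\end{equation}
and $\Sigma^k$ is an algebra for $k\geq2$. We quote two results, valid whenever $Q^+(t)$ is real, symmetric and smooth in $t$.

\smallbreak\noindent
\textbf{(a)} (\cite[Chapter~3]{CR}.) The equation $K_0h=0$ has a strongly continuous unitary propagator $U(t,s)$ on $L^2$, which preserves $\Sch$. If $Z=(y,-i\nabla)$, then $ZU(t,s)=U(t,s)M(t,s)Z$, where the matrix $M(t,s)$ is the flow of $\dot y=\eta$, $\dot\eta=-Q^+(t)y$.

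\smallbreak\noindent
\textbf{(b)} (\cite[Proposition~1.5 and Theorem~1.7]{Ca}.) For $d\leq3$, $\Lambda\geq0$ and $a\in\Sigma^1$, equation \eqref{profile} has a unique solution such that $u,\nabla u,yu\in C(\R;L^2)\cap L^{8/d}_{\rm loc}(\R;L^4)$. Uniqueness also holds locally in time.

\smallbreak
Iterating the identity in (a) shows that $U(t,s)$ is strongly continuous and uniformly bounded on each $\Sigma^k$, for $t,s$ in a compact interval. Result (b), whose proof uses scalar Strichartz estimates, is what defines the ansatz for all times, here as in \cite{Hari}.

\begin{proof}[Proof of Proposition~\ref{prop:u}]
Since $W^{1,4}(\R^d)\subset L^\infty$ and $8/d\geq2$, result (b) gives $\int_0^T\|u(s)\|_{L^\infty}^2ds<\infty$. Let $k\geq2$. By contraction in the algebra $\Sigma^k$, equation \eqref{profile} has a maximal solution in $C([0,T_k[\,;\Sigma^k)$, whose norm is unbounded if $T_k<\infty$. It coincides with $u$ by uniqueness. For $t\leq T$ and $t<T_k$, Duhamel's formula and \eqref{tame} give
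$$\|u(t)\|_{\Sigma^k}\leq C\|a\|_{\Sigma^k}+C\int_0^t\|u(s)\|_{L^\infty}^2\|u(s)\|_{\Sigma^k}\,ds .$$
By Gronwall's lemma this norm stays bounded, so $T_k>T$. Hence $u\in C([0,T];\Sch)$, and the equation shows that $\d_tu\in C([0,T];\Sch)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:u1}]
In integral form, \eqref{u1} reads
$$u_1(t)=-i\int_0^tU(t,s)\Big(\Lambda\big(2|u|^2u_1+u^2\bar u_1\big)+cu\Big)(s)\,ds .$$
By Proposition~\ref{prop:u}, we have $cu\in C([0,T];\Sigma^k)$, and the real-linear operator $h\mapsto2|u|^2h+u^2\bar h$ is bounded on $\Sigma^k$, continuously in time. Picard iteration therefore gives a unique solution in $C([0,T];\Sigma^k)$ for every $k$. By uniqueness it does not depend on $k$. Thus $u_1\in C([0,T];\Sch)$, and \eqref{u1} gives the same for $\d_tu_1$.
\end{proof}

\end{document}
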